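\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conclusion}[lemma]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\No}{No}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cf}{cf}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}

\title{On the cardinalities of quotient limits of inverse
$\gamma$-systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda>\cf\lambda=\kappa>\aleph_0$. Shelah and V\"ais\"anen proved
that each nonzero $\mu\le\lambda$ is the cardinality of the quotient limit
$\Gr(\A)/\Fact(\A)$ of an inverse $\kappa$-system $\A$ of abelian groups
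smaller than $\lambda$. They obtained the values
$\lambda<\mu\le\lambda^\kappa$ as well when $2^\kappa<\lambda$ and
$\theta^{<\kappa}<\lambda$ for all $\theta<\lambda$. We give a short and
self-contained proof of this theorem. One explicit formula shows that the
ordinary limit of any inverse $\kappa$-system of abelian groups is the
quotient limit of another system, whose groups are hardly larger. We also
prove the fact about trees with exactly $\mu$ branches which the original
argument quotes.
\end{abstract}

\section{Introduction}

Let $\M$ be a model of cardinality $\lambda$. Up to isomorphism, the number
of models of cardinality $\lambda$ having the same
$L_{\infty\lambda}$-theory as $\M$ is written $\No(\M)$. This note concerns
the algebraic theorem which provides values of $\No(\M)$ for
$\lambda>\cf\lambda>\aleph_0$.

By Scott \cite{Scott} and Chang \cite{Chang}, only the value $1$ occurs when
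$\cf\lambda=\aleph_0$. Under $V=L$ the only values for an uncountable
regular $\lambda$ which is not weakly compact are $1$ and $2^\lambda$; this
is due to Palyutin \cite{Palyutin} for $\aleph_1$ and to Shelah \cite{Sh129}
in general. At a weakly compact $\lambda$ every nonzero $\mu\le\lambda$
occurs \cite{Sh133}.

For singular cardinals of uncountable cofinality, Shelah
\cite{Sh189,Sh228} reduced the construction of models to that of inverse
systems $\A$ with a prescribed quotient limit $\Gr(\A)/\Fact(\A)$. The
abelian case of \cite[Theorem 3.3]{Sh228} reads as follows.

\begin{theorem}[Shelah]\label{transfer}
Assume $\lambda>\cf\lambda=\kappa>\aleph_0$ and $\theta^\kappa<\lambda$ for
all $\theta<\lambda$. To each inverse $\kappa$-system $\A$ of abelian
groups, all of size less than $\lambda$, there corresponds a model $\M$ with
finitary relations such that $|\M|=\lambda$ and
$\No(\M)=|\Gr(\A)/\Fact(\A)|$.
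\end{theorem}

Those papers left open the value $\lambda$ itself. It is covered by the main
theorem of Shelah and V\"ais\"anen \cite{SV}, which we reprove here.

\begin{theorem}[Shelah and V\"ais\"anen]\label{main}
Let $\lambda>\cf\lambda=\kappa>\aleph_0$, and let $\mu$ be a cardinal such
that either
\begin{itemize}
\item[(a)] $0<\mu\le\lambda$, or
\item[(b)] $\lambda<\mu\le\lambda^\kappa$, $2^\kappa<\lambda$, and
$\theta^{<\kappa}<\lambda$ for all $\theta<\lambda$.
\end{itemize}
Then $|\Gr(\A)/\Fact(\A)|=\mu$ for some inverse $\kappa$-system $\A$ of
abelian groups, each of cardinality less than $\lambda$.
\end{theorem}

The two theorems combine to give the application in \cite{SV}. This is our
only use of Theorem~\ref{transfer}.

\begin{theorem}[Shelah and V\"ais\"anen]\label{models}
Under the assumptions of Theorem~\ref{transfer} on $\lambda$ and $\kappa$,
every $\mu$ with $0<\mu\le\lambda^\kappa$ equals $\No(\M)$ for some model
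$\M$ of cardinality $\lambda$ with finitary relations.
\end{theorem}

The proof in \cite{SV} attaches a system of free modules to a tree. It puts
an element of $\Gr(\A)$ into a normal form, passes repeatedly to
``eventually coherent'' sets of indices, finds a branch by transfinite
induction, and subtracts branches until an element of $\Fact(\A)$ is left.
We use the same system, but allow one more coordinate in each group. In the
enlarged groups every element of $\Gr(\A)$ has a unique expression
$y_i-h_{i,j}(y_j)$, and $y$ can be read off directly (Lemma~\ref{shift}).
This replaces the steps just listed.

The idea is the dimension shifting of homological algebra, since the
quotient limit is the derived limit $\varprojlim^1\A$. For the constant
system $\Z$, the summation map of Definition~\ref{system} begins the
standard resolution behind Mitchell's theorem on the cohomological dimension
of $\omega_n$; see \cite{Mitchell} and \cite[Section 2]{Bergfalk}. No result
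of that theory is needed here.

For (b), \cite{SV} quotes from \cite[Fact 10]{Sh262} the existence of a tree
with small levels and exactly $\mu$ branches. We prove what is required in
the next section, after the definitions.

\section{Preliminaries}

Throughout, $\gamma$ is a limit ordinal of uncountable cofinality, and
$i,j,k,l$ range over $\gamma$.

\begin{definition}
An \emph{inverse $\gamma$-system} consists of sets $X_i$ and maps
$p_{i,j}\colon X_j\to X_i$, for $i<j$, such that
$p_{i,j}\circ p_{j,k}=p_{i,k}$. Its \emph{limit} is the set of all
$x\in\prod_i X_i$ with $p_{i,j}(x_j)=x_i$ whenever $i<j$.

Let $\A=\langle G_i,h_{i,j}\mid i<j<\gamma\rangle$ be such a system of
abelian groups and homomorphisms. Following \cite{Sh189}, $\Gr(\A)$ is the
group of families $a=\langle a_{i,j}\mid i<j\rangle$ with $a_{i,j}\in G_i$
and
\begin{equation}\label{cocycle}
  a_{i,k}=a_{i,j}+h_{i,j}(a_{j,k})\qquad(i<j<k).
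\end{equation}
For $y\in\prod_iG_i$ put
\begin{equation}\label{delta}
  (\delta y)_{i,j}=y_i-h_{i,j}(y_j).
\end{equation}
The families $\delta y$ satisfy \eqref{cocycle} and form the subgroup
$\Fact(\A)$. The \emph{quotient limit} of $\A$ is $\Gr(\A)/\Fact(\A)$.
\end{definition}

\begin{definition}
We regard a \emph{tree} $T$ of height $\gamma$ as an inverse $\gamma$-system
of sets: $T_i$ is the $i$th level, and $p_{i,j}$ sends a node to its
predecessor on level $i$. The limit is the set $\Br(T)$ of \emph{branches}.
We write $b(i)$ for the node of a branch $b$ on level $i$.
\end{definition}

Two branches which differ on one level differ on all later levels. As
$\cf\gamma>\aleph_0$, the members of any countable set of branches are
therefore pairwise different on some level.

The next lemma is needed only for $\lambda<\mu<\lambda^\kappa$. In substance
it is due to Shelah; see \cite[Fact 10]{Sh262} and, for $\cf\mu>2^\kappa$,
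the proof of \cite[Claim 6.6]{Sh430}. Keeping only the branches below a
suitable function is his idea, in the tradition of Galvin and Hajnal
\cite{GH}. Claim (ii) in the proof is the two-element case of Hajnal's free
set theorem \cite{Hajnal}.

\begin{lemma}\label{exact}
Let $\kappa$ be regular and uncountable, let $\mu\ge2^\kappa$, and let $T$
be a tree of height $\kappa$ with more than $\mu$ branches. Then there is a
tree $T'$ of height $\kappa$ with exactly $\mu$ branches and
$|T'_i|\le2^\kappa\cdot|T_i|$ for all $i$.
\end{lemma}

\begin{proof}
Fix a well-ordering $<$ of each level of $T$. For $c,d\in\Br(T)$ let
\[
  B(c,d)=\{b\in\Br(T)\mid b(i)<c(i)\text{ for every $i$ such that }
  d(i)<c(i)\}.
\]
This set contains $d$. Its defining condition is checked level by level, so
it is exactly the set of branches of the subtree with levels
$\{b(i)\mid b\in B(c,d)\}$. For fixed $c$ it depends only on
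$\{i\mid d(i)<c(i)\}$, so at most $2^\kappa$ different sets arise.

Let $P(c)$ be the union of those sets $B(c,d)$ which have at most $\mu$
elements. Then $|P(c)|\le2^\kappa\cdot\mu=\mu$. If $|P(c)|=\mu$ for some
$c$, let $T'$ be the disjoint union of the corresponding subtrees, one for
each of these sets. It has at least $|P(c)|$ and at most $2^\kappa\cdot\mu$
branches, so it is as required.

Suppose instead that $|P(c)|<\mu$ for all $c$. Call two distinct branches
$c,d$ a \emph{free pair} if $d\notin P(c)$ and $c\notin P(d)$. We have two
claims.
\begin{itemize}
\item[(i)] \emph{If $c,d$ is a free pair, then $|B(c,d)|>\mu$.} Otherwise
$d\in B(c,d)\subseteq P(c)$.
\item[(ii)] \emph{Every set $A$ of more than $\mu$ branches contains a free
pair.} Take $A_0\subseteq A$ of size $\mu$. Choose $d\in A$ outside the set
$A_0\cup\bigcup_{c\in A_0}P(c)$, which has size $\mu$. Then choose
$c\in A_0\setminus P(d)$.
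\end{itemize}

Start with one free pair and close off in $\omega$ steps, using (i) and
(ii). This gives a countable set $C$ of branches which contains a free pair,
and such that $C\cap B(c,d)$ contains a free pair for every free pair $c,d$
in $C$. Fix a level $i$ on which the members of $C$ are pairwise different.
Among the free pairs $c,d$ in $C$ with $d(i)<c(i)$, take one with $c(i)$
least. Now $C\cap B(c,d)$ contains a free pair $c',d'$, which we may name so
that $d'(i)<c'(i)$. Since $c'\in B(c,d)$, we have $c'(i)<c(i)$. This
contradicts minimality.
\end{proof}

\section{The inverse $\gamma$-system of functions with sum zero}

We first turn ordinary limits into quotient limits, and then compute the
ordinary limit of the free modules on the levels of a tree.
Theorem~\ref{main} is deduced at the end.

\begin{definition}\label{system}
Let $M=\langle M_i,p_{i,j}\mid i<j<\gamma\rangle$ be an inverse system of
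abelian groups.
\begin{itemize}
\item[(a)] $F_i$ is the group of functions $x\colon\gamma\to M_i$ which have
finite support and vanish below $i$. For $x\in F_i$ let
$\sigma(x)=\sum_l x(l)\in M_i$.
\item[(b)] $h_{i,j}\colon F_j\to F_i$ is given by
$h_{i,j}(x)=p_{i,j}\circ x$.
\item[(c)] $G_i=\{x\in F_i\mid\sigma(x)=0\}$.
\end{itemize}
Since $\sigma\circ h_{i,j}=p_{i,j}\circ\sigma$, the map $h_{i,j}$ sends
$G_j$ into $G_i$. We write $\A_M$ for the inverse system
$\langle G_i,h_{i,j}\mid i<j<\gamma\rangle$. Note that
$|G_i|\le\max\{|\gamma|,|M_i|\}$.
\end{definition}

\begin{lemma}\label{shift}
$\Gr(\A_M)/\Fact(\A_M)\cong\varprojlim M$.
\end{lemma}

\begin{proof}
Let $Y$ be the group of all $y\in\prod_iF_i$ for which
$\langle\sigma(y_i)\mid i<\gamma\rangle$ belongs to $\varprojlim M$. Each
$\sigma\colon F_i\to M_i$ is onto with kernel $G_i$, so
\[
  Y\big/\textstyle\prod_iG_i\cong\varprojlim M.
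\]
Define $\delta y$ for $y\in\prod_iF_i$ by \eqref{delta}. It satisfies
\eqref{cocycle}, and
$\sigma((\delta y)_{i,j})=\sigma(y_i)-p_{i,j}(\sigma(y_j))$. Hence
$\delta y\in\Gr(\A_M)$ if and only if $y\in Y$. Moreover $\delta$ maps
$\prod_iG_i$ onto $\Fact(\A_M)$. So it suffices to show that each
$a\in\Gr(\A_M)$ equals $\delta y$ for exactly one $y\in\prod_iF_i$.

Every function in the range of $h_{i,j}$ vanishes below $j$. Thus
$a=\delta y$ forces
\begin{equation}\label{formula}
  y_i(l)=a_{i,j}(l)\qquad\text{for all }j>\max\{i,l\},
\end{equation}
which gives uniqueness. For the same reason, \eqref{cocycle} shows that
$a_{i,j}$ and $a_{i,k}$ agree below $j$ when $i<j<k$. So \eqref{formula}
does define a function $y_i\colon\gamma\to M_i$, vanishing below $i$. Its
support is finite: a countably infinite subset of the support would lie
below some $j>i$, and hence inside the finite support of $a_{i,j}$. Thus
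$y_i\in F_i$. Finally, given $i<j$ and $l$, evaluate \eqref{cocycle} at $l$
for some $k>\max\{j,l\}$. The result is
$y_i(l)=a_{i,j}(l)+p_{i,j}(y_j(l))$. Therefore $a=\delta y$.
\end{proof}

For a ring $R$ and a set $X$, let $R[X]$ be the free $R$-module with basis
$X$. Extending the maps of a tree $T$ linearly gives an inverse system
$R[T]$ with terms $R[T_i]$. The following stabilization argument is a
familiar one; compare \cite{LS} for free groups and
\cite[Theorem 2.7]{Bergfalk} for Aronszajn trees.

\begin{lemma}\label{free}
$\varprojlim R[T]\cong R[\Br(T)]$ for every tree $T$ of height $\gamma$.
\end{lemma}

\begin{proof}
Send $\sum_b r_b\,b$ to $\langle\sum_b r_b\,b(i)\mid i<\gamma\rangle$. This
map is injective, because finitely many distinct branches are pairwise
different on some level.

Let $m\in\varprojlim R[T]$, and let $S_i\subseteq T_i$ be the finite support
of $m_i$. For $i<j$ we have $S_i\subseteq p_{i,j}[S_j]$. So $|S_i|$ is
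nondecreasing in $i$, and as $\cf\gamma>\aleph_0$ it is constant from some
$i_0$ on. For $i_0\le i<j$, the map $p_{i,j}$ is then a bijection from $S_j$
onto $S_i$, and so it preserves coefficients. Hence each $\nu\in S_{i_0}$
lies on a branch $b_\nu$ with $b_\nu(j)\in S_j$ for all $j\ge i_0$. If
$r_\nu$ is the coefficient of $\nu$ in $m_{i_0}$, then
$m_j=\sum_\nu r_\nu\,b_\nu(j)$ for all $j\ge i_0$, and therefore for all
$j$. So the map is onto.
\end{proof}

\begin{conclusion}\label{conclusion}
For every ring $R$ and tree $T$ of height $\gamma$, the groups of the system
$\A_{R[T]}$ satisfy $|G_i|\le\max\{|\gamma|,|T_i|,|R|\}$, and its quotient
limit is isomorphic to $R[\Br(T)]$.
\end{conclusion}

\begin{remark}
The system $\A_{R[T]}$ is that of \cite{SV}. For $\nu\in T_i$ and $l>i$, let
$x_{\nu,l}$ take the value $\nu$ at $l$, the value $-\nu$ at $i$, and $0$
elsewhere. These functions form a basis of $G_i$, and
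$h_{i,j}(x_{\eta,l})=x_{\nu,l}-x_{\nu,j}$ for $\nu=p_{i,j}(\eta)$, which is
the defining formula there. So we also recover the computation of the
quotient limit in \cite[Section 3]{SV}, without its hypothesis
$|R|<\cf\gamma$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
We take $\gamma=\kappa$. If $0<\mu<\lambda$, let $M$ be the constant system,
with identity maps, on an abelian group of cardinality $\mu$. By
Lemma~\ref{shift}, $\A_M$ is as required.

For $\mu\ge\lambda$ it suffices, by Conclusion~\ref{conclusion} with
$R=\Z/2\Z$, to find a tree of height $\kappa$ with exactly $\mu$ branches
and all levels smaller than $\lambda$. Fix a strictly increasing sequence
$\langle\lambda_i\mid i<\kappa\rangle$ of infinite cardinals with supremum
$\lambda$.

If $\mu=\lambda$, let $T_i=\{\alpha\mid\alpha\le\lambda_i\}$ and
$p_{i,j}(\alpha)=\min\{\alpha,\lambda_i\}$. A branch either has
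$b(i)=\lambda_i$ for all $i$, or is constant from the first $i$ with
$b(i)<\lambda_i$ on. So the branches are the functions
$i\mapsto\min\{\alpha,\lambda_i\}$ for ordinals $\alpha\le\lambda$, and
there are $\lambda$ of them.

In case (b), let $T_i=\prod_{j<i}\lambda_j$, with restriction maps. Then
$|T_i|\le\lambda_i^{<\kappa}<\lambda$. The number of branches is
$\prod_{j<\kappa}\lambda_j=\lambda^\kappa$. (Split $\kappa$ into $\kappa$
unbounded sets; the product over each of them is at least $\lambda$.) This
tree serves for $\mu=\lambda^\kappa$. If $\mu<\lambda^\kappa$, then
Lemma~\ref{exact} applies to it, since $2^\kappa<\lambda<\mu$. We obtain a
tree with exactly $\mu$ branches whose $i$th level has size at most
$2^\kappa\cdot|T_i|<\lambda$.
\end{proof}

\end{document}
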